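# Exact $a$-domination and approximate Young domination on all Hamming rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $a$-domination number of $K_m\Box K_n$ for all $m$, $n$ and $a$. This extends a theorem of Gravner, Krnc, Milanič and Raymond, who settled the case $m=n$. For $a\le (m+n)/2$ the answer is the minimum of three elementary expressions. In general it is an explicit max–min formula, which can be evaluated in time polynomial in $\log(m+n)$. We also treat Young domination with an arbitrary zero-set. For latency $1$ we improve the approximation ratio from $3$ to $1+\varepsilon$. For every latency, finite or infinite, we obtain the ratio $2+\varepsilon$, with a running time that does not depend on the latency. This answers two questions of the same authors.

## 1. Introduction

### 1.1. Motivation

A set of vertices is *$a$-dominating* if each vertex outside it has at least $a$ neighbors in it. Burchett, Lane and Lachniet [BLL] studied the smallest such sets in the square rook's graph $K_n\Box K_n$. Gravner, Krnc, Milanič and Raymond [GKMR, Theorem 1.3] found their size for all $a$ and $n$.

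In the optimal sets of [GKMR], the counts of any two rows differ by at most one, and so do the counts of any two columns. On a rectangle this can be far from true. We exhibit nearly square boards on which *every* optimal set has two rows whose counts differ by order $\sqrt n$. Nevertheless, three classes of rows and three classes of columns always suffice to build an optimal set, and this leads to a complete solution.

### 1.2. Young domination

We use the terminology of [GKMR]. The vertices of the *Hamming rectangle* $K_m\Box K_n$ are the cells of a board with $m$ rows and $n$ columns. Two cells are adjacent if they share a row or a column. Write $R_{a,b}=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$.

A *zero-set* is a downward-closed set $\mathcal Z\subseteq\mathbb Z_+^2$, that is, a Young diagram. Given a set $A$ of *occupied* cells, $\mathcal T(A)$ consists of $A$ and of each cell whose row $i$ and column $j$ satisfy $(\mathrm{row}_i(A),\mathrm{col}_j(A))\notin\mathcal Z$. Here $\mathrm{row}_i(A)$ and $\mathrm{col}_j(A)$ count the elements of $A$ in these lines. The set $A$ is *$\mathcal Z$-dominating with latency* $L\le\infty$ if $\mathcal T^L(A)$ is the whole board. The least size of such a set is $\gamma^L(\mathcal Z,m,n)$, and $\gamma=\gamma^1$. For the triangle $T_a=\{(x,y):x+y<a\}$, the number $\gamma(T_a,m,n)$ is the $a$-domination number of $K_m\Box K_n$.

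### 1.3. Main results

Throughout, let
$$N=m+n,\qquad s=N-a.$$
We assume $1\le a\le N-2$, since for larger $a$ only the whole board is $a$-dominating.

A *scheme* is a tuple $(P,Q,h,k,\ell,u,v)$ of nonnegative integers such that, with $g=P+Q-s$,
$$h\le g\le\min(P,Q),\qquad Q\le k\le m-u,\qquad P\le \ell\le n-v.$$
Its *value* is
$$\Phi=\min\bigl\{mP-gk-hu,\;\; nQ-g\ell-(g-h)v,\;\; (P-g)k+(Q-g)\ell+\mu\bigr\},\tag{1.1}$$
where $\mu=\min\{uv,\,(P-h)u,\,(Q-g+h)v\}$.

**Theorem 1.1.** *For all $m,n\ge1$ and $1\le a\le N-2$,*
$$\gamma(T_a,m,n)=mn-\max\Phi,$$
*where the maximum is over all schemes. This number can be computed in time polynomial in $\log N$.*

In large ranges the optimization can be removed. Put
$$r=\left\lceil \frac{an}{N}\right\rceil,\qquad c=a+1-r,\qquad \Theta=\max(mr-c,\;nc-r)+1,$$
$$\Lambda=mn-\left\lfloor\frac{m(n-r)(n-r+1)+n(m-c)(m-c+1)}{s}\right\rfloor.$$

**Theorem 1.2.** *Let $\gamma=\gamma(T_a,m,n)$.*

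1. *We always have $\Lambda\le\gamma\le\min\{mr,\,nc,\,\max(\Theta,\Lambda)\}$. In particular, $\gamma=\Lambda$ whenever $\Lambda\ge\min\{mr,nc,\Theta\}$.*
2. *If $a\le N/2$, then $\gamma=\min\{mr,\,nc,\,\Theta\}$.*
3. *If $a\ge 2N/3$, then $\gamma\le\Lambda+5$.*

For $m=n$, the first two parts give all three formulas of [GKMR, Theorem 1.3]. If $a$ is even, then $\Lambda=mr=an/2$. If $a$ is odd and $a\le n$, then $\gamma=\Theta=\frac{a+1}2n-\frac{a-1}2$. If $a$ is odd and $a>n$, then $\Lambda=\lceil \frac{an}2+\frac n{2(2n-a)}\rceil\ge\Theta$, so $\gamma=\Lambda$. On a rectangle, both inequalities in part 1 can be strict at once (Example 4.8).

Our other two results hold for every zero-set.

**Theorem 1.3.** *Given $m$, $n$, $\mathcal Z\subseteq R_{n,m}$ and $\varepsilon\in(0,1]$, a $\mathcal Z$-dominating set with latency $1$ and size at most $(1+\varepsilon)\gamma(\mathcal Z,m,n)$ can be found in time $N^{O(1/\varepsilon)}$.*

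**Theorem 1.4.** *Given the same input and any $1\le L\le\infty$, a $\mathcal Z$-dominating set with latency $L$ and size at most $(2+\varepsilon)\gamma^L(\mathcal Z,m,n)$ can be found in time $N^{O(1/\varepsilon)}$, with an absolute implied constant. If $L\ge2$ and $\mathcal Z\subseteq R_{a,b}\subseteq R_{n,m}$, then the time after reading the input is $(2ab)^{O(1/\varepsilon)}$.*

### 1.4. Related work

The closest earlier work is [GKMR]. Besides solving the square case, it gives a $3$-approximation for $L=1$ (Theorem 1.4 there). For each fixed finite $L$, it gives an approximation whose ratio and exponent depend on $L$ (Theorem 1.5 there). Its third open problem asks whether each of these two dependencies can be removed, and our Theorem 1.4 removes both. For $L=\infty$, the earlier ratio is $4$, from the bounds of Gravner, Sivakoff and Slivken [GSS].

Asadi and Zaker [AZ] consider $a$-dominating sets of $K_n\Box K_n$ under the name of monopolies. The total variant, in which occupied cells must be dominated too, is studied on rectangles in [KPS, CW].

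By the duality in [GKMR, Section 3], Theorem 1.1 also determines the bipartite Turán number of the family of all double stars with $s$ edges, for arbitrary part sizes. See [CPT] for bipartite Turán numbers of trees.

### 1.5. Overview of the methods and structure of the paper

Section 2 restates the problem for bipartite graphs and turns schemes into dominating sets by a flow argument. Section 3 proves parts 1 and 2 of Theorem 1.2. The bound $\gamma\ge\Lambda$ there is the rectangular form of the sum-of-squares argument in [GKMR, Lemmas 5.1 and 5.5].

The main work is in Section 4, which decides the values between the two bounds. In the hardest case, we show that there are few lines with intermediate counts, and that they can be traded for lines with extreme counts and a single star.

Section 5 proves Theorems 1.3 and 1.4. It uses the enhanced dynamics of [GSS, GPS, GKMR] and geometric rounding of sorted vectors, a standard device in approximation algorithms (see, e.g., [CS]).

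## 2. Preliminaries

As in [GKMR, Section 3], we encode a set $D$ by the bipartite graph of its empty cells. The parts are the set $X$ of rows and the set $Y$ of columns. An empty cell $zw$ has $(n-d(z))+(m-d(w))$ neighbors in $D$. Thus $D$ is $a$-dominating exactly when
$$d(z)+d(w)\le s\quad\text{for every edge }zw.$$
We call such a graph *admissible*. Deleting edges preserves admissibility.

An integer $e$ is *feasible* if some admissible graph has at least $e$ edges. The largest feasible integer is $mn-\gamma(T_a,m,n)$. An integer $e$ is *attained* if some scheme has value at least $e$. Both notions are invariant under transposing the board.

**Lemma 2.1.** *Every attained integer is feasible.*

*Proof.* Fix a scheme. Split $X$ into classes $X_0,X_1,X_2$ of sizes $k,u,m-k-u$, and give their vertices the capacities $P-g,P-h,P$. Split $Y$ into classes $Y_0,Y_1,Y_2$ of sizes $\ell,v,n-\ell-v$, with capacities $Q-g,Q-g+h,Q$. Allow edges between $X_i$ and $Y_j$ when $i+j\le2$. The capacities of an allowed pair add up to at most $s$. So a graph of allowed edges is admissible if its degrees respect the capacities.

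By the integral max-flow min-cut theorem, the largest such graph has
$$\min_{I\subseteq X,\,J\subseteq Y}\bigl(\mathrm{cap}(X\setminus I)+\mathrm{cap}(Y\setminus J)+\#\{\text{allowed pairs in }I\times J\}\bigr)$$
edges. This expression is affine in each of the six numbers $|I\cap X_i|$ and $|J\cap Y_j|$. We may therefore take $I$ and $J$ to be unions of classes.

If $X_0\subseteq I$, then each column in $J$ lies in at least $k\ge Q$ counted pairs. The expression is then at least $\mathrm{cap}(Y)$, the second term of (1.1). Similarly, if $Y_0\subseteq J$, it is at least $\mathrm{cap}(X)$, the first term. Otherwise it includes $\mathrm{cap}(X_0)+\mathrm{cap}(Y_0)$ and one of the three terms defining $\mu$. $\square$

For the converse, consider an admissible graph with $e$ edges and maximum degrees $P$ on $X$ and $Q$ on $Y$. Its *gap* is $g=P+Q-s$. Suppose that $g\ge1$. Put $\delta(z)=P-d(z)$ for rows and $\delta(w)=Q-d(w)$ for columns, and extend $\delta$ to sets by summation. Then
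$$\delta(z)+\delta(w)\ge g\quad\text{for every edge }zw.\tag{2.1}$$

A vertex is *low* if $\delta\ge g$, and *middle* if $0<\delta<g$. Let $k$ and $\ell$ be the numbers of low rows and low columns. Let $U$ and $V$ be the sets of middle rows and middle columns, and let $e(U,V)$ count the edges between them.

**Lemma 2.2.** *We have $k\ge Q$, $\ell\ge P$, and*
$$gk+\delta(U)\le mP-e,\qquad g\ell+\delta(V)\le nQ-e,\qquad e\le(P-g)k+(Q-g)\ell+e(U,V).$$

*Proof.* By (2.1), all neighbors of a vertex with $\delta=0$ are low. This gives $k\ge Q$ and $\ell\ge P$. It also shows that an edge with no low endpoint joins $U$ to $V$. Finally, $\delta(X)=mP-e$ and $\delta(Y)=nQ-e$. $\square$

## 3. General bounds and the range $a\le N/2$

Put $p_0=n-r=\lfloor sn/N\rfloor$ and $q_0=m-c=\lceil sm/N\rceil-1$. Then $0\le p_0<n$, $0\le q_0<m$ and $p_0+q_0+1=s$. Let
$$M=mp_0(p_0+1)+nq_0(q_0+1),$$
so that $\Lambda=mn-\lfloor M/s\rfloor$.

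For an integer $e$, let $k_e=m(p_0+1)-e$ and $\ell_e=n(q_0+1)-e$. Direct calculation gives
$$p_0k_e+q_0\ell_e-e=M-se,\tag{3.1}$$
$$e\le mn-\Theta\iff k_e\ge q_0+1\ \text{ and }\ \ell_e\ge p_0+1.\tag{3.2}$$
Call $e$ *critical* if $\max\{mp_0,\,nq_0,\,mn-\Theta\}<e\le M/s$.

**Lemma 3.1.** *Every feasible $e$ satisfies $e\le M/s$. Every noncritical $e\le M/s$ is attained.*

*Proof.* For all integers $d$ and $t$ we have $d^2\ge(2t+1)d-t(t+1)$. Apply this with $t=p_0$ on $X$ and $t=q_0$ on $Y$. An admissible graph with $e$ edges then satisfies
$$se\ge\sum_{zw}\bigl(d(z)+d(w)\bigr)=\sum_{z\in X\cup Y}d(z)^2\ge2se-M.$$
This proves the first claim.

If $P+Q=s$, $0\le P\le n$ and $0\le Q\le m$, then $(P,Q,0,m,n,0,0)$ is a scheme of value $\min(mP,nQ)$. We have $mp_0\le smn/N\le n(q_0+1)$ and $nq_0\le smn/N\le m(p_0+1)$, so $mp_0$ and $nq_0$ are attained.

In the remaining case, $\max(mp_0,nq_0)<e\le\min(mn-\Theta,M/s)$. By (3.1) and (3.2), the tuple $(p_0+1,q_0+1,0,k_e,\ell_e,0,0)$ is a scheme of value $e$. $\square$

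Now fix a critical $e$. By (3.2), we may assume that $\ell_e\le p_0$, after transposing the board and exchanging $p_0$ with $q_0$ if necessary. Put
$$p=p_0,\qquad q=q_0+1,\qquad x=e-mp,\qquad y=nq-e,\qquad B=qy-px.$$
Then $x\ge1$ and $y=\ell_e\le p$, and (3.1) becomes
$$0\le M-se=(q-1)y-(p+1)x=B-x-y.\tag{3.3}$$
Consequently,
$$p+q=s,\qquad e=mp+x=nq-y,\qquad 1\le x\le q-2,\qquad 1\le y\le p.\tag{3.4}$$
It follows that
$$0<x+y<s,\qquad sm=Nq-x-y,\qquad sn=Np+x+y.\tag{3.5}$$

A pair $(i,j)$ of nonnegative integers is a *candidate* if both of the following are nonnegative:
$$F_X(i,j)=mj-x-(i+j)(q+i),\qquad F_Y(i,j)=ni+y-(i+j)(p+j).$$
A candidate has $j\ge1$ because $x\ge1$. It then has $i\ge1$ because $y\le p$.

Since $e>mp$ and $e>n(q-1)$, an admissible graph with exactly $e$ edges has $P=p+j$ and $Q=q+i$ for some $j\ge1$ and $i\ge0$. We call $(i,j)$ its *type*. Its gap is $i+j$, and Lemma 2.2 shows that its type is a candidate.

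**Lemma 3.2.** *If a candidate exists, then $N>2s$, $m\ge2q$ and $n>2p$.*

*Proof.* Suppose that $N\le2s$. By (3.5), $m<2q$ and $n\le2p$. If $j\le i$, then $F_X(i,j)\le2qj-x-2jq<0$. If $j\ge i+1$, then $F_Y(i,j)\le(2i+1)p-(2i+1)(p+j)<0$. So no candidate exists. The other two inequalities follow from $N>2s$ and (3.5). $\square$

*Proof of Theorem 1.2, parts 1 and 2.* Part 1 follows from Lemmas 2.1 and 3.1.

For part 2 we have $N\le2s$. By Lemma 3.2, no critical integer is feasible, so the upper bound in part 1 is exact. It remains to check that $\Theta\ge\Lambda$.

Since $N\le2p_0+2q_0+2$, we may assume by symmetry that $m\le2q_0+1$. For $e=mn-\Theta$, (3.2) gives
$$e=m(p_0+1)-k_e\le2p_0q_0+p_0+q_0\le p_0k_e+q_0\ell_e.$$
By (3.1), $e\le M/s$, as required. $\square$

## 4. Exact results for $a$-domination on Hamming rectangles

We keep the critical integer $e$ and the notation of (3.4). Our aim is to show that $e$ is attained if it is feasible.

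For a pair $(i,j)$, write $g=i+j$ and $K=i^2+j^2$. Call the pair *affordable* if $B\ge sK$. In that case $qy>qK$ and $px\le pq-sK<p(q-K)$, so
$$K<y\le p,\qquad x+K<q.\tag{4.1}$$

**Lemma 4.1.** *The type of an admissible graph with $e$ edges is affordable.*

*Proof.* Put $\lambda(z)=d(z)-p$ on $X$ and $\lambda(w)=q-d(w)$ on $Y$. Then $\lambda(z)\le\lambda(w)$ for each edge $zw$ with $z\in X$. Also, $\sum_X\lambda=x$ and $\sum_Y\lambda=y$. Splitting $\lambda$ into its positive and negative parts gives $B=B_++B_-$, where
$$B_+=q\sum_Y\lambda^+-p\sum_X\lambda^+,\qquad B_-=p\sum_X\lambda^--q\sum_Y\lambda^-.$$

Spread $\lambda^+(z)$ equally over the edges at each row $z$. As $t/(p+t)$ increases for $t\ge0$,
$$\sum_X\lambda^+=\sum_{zw}\frac{\lambda^+(z)}{p+\lambda^+(z)}\le\sum_{w\in Y:\,\lambda(w)>0}\frac{(q-\lambda(w))\lambda(w)}{p+\lambda(w)}.$$
Therefore
$$B_+\ge\sum_{w\in Y:\,\lambda(w)>0}\frac{s\,\lambda(w)^2}{p+\lambda(w)}.$$
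There are at least $p+j$ low columns, and each has $\lambda\ge j$. Since $t^2/(p+t)$ increases, $B_+\ge sj^2$.

Exchanging rows with columns, $p$ with $q$, and $\lambda$ with $-\lambda$ gives $B_-\ge si^2$. $\square$

### 4.1. The case $m\ge2q+x+2$

Put $u_0=m-x-2q-2\ge0$ and $v_0=n+y-2p-2$. Consider the following conditions on integers $u$ and $v$:
$$\begin{gathered}0\le u\le u_0,\qquad 0\le v\le v_0,\qquad u\equiv u_0,\ \ v\equiv v_0\pmod 2,\\ B\ge N+(p-1)u+(q-1)v-2\min(uv,pu,qv).\end{gathered}\tag{4.2}$$

**Lemma 4.2.** *If $e$ is feasible, then (4.2) has a solution. If (4.2) has a solution, then $e$ is attained.*

*Proof.* Relate $(u,v)$ to $(k,\ell)$ by $u=m-x-2k$ and $v=n+y-2\ell$. By (3.4), the second line of (4.2) is equivalent to
$$e\le(p-1)k+(q-1)\ell+\min(uv,pu,qv).\tag{4.3}$$

A solution of (4.2) gives integers $k\ge q+1$ and $\ell\ge p+1$. They satisfy $m-u-k=k+x>0$ and $n-v-\ell=\ell-y>0$. Thus $(p+1,q+1,1,k,\ell,u,v)$ is a scheme. The first two terms of (1.1) equal $e$, and the third is at least $e$ by (4.3). This proves the second claim.

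Now take an admissible graph with $e$ edges. If its type is $(1,1)$, let $k$ and $\ell$ count its low rows and columns. Lemma 2.2 gives $|U|\le u\le u_0$ and $|V|\le v\le v_0$. It also gives (4.3), because middle rows have degree $p$ and middle columns have degree $q$.

For every other type, Lemma 4.1 gives $B\ge5s$. So it suffices to prove the following claim.

*Claim. If $B\ge5s$, then (4.2) has a solution.*

As in (4.1), we have $y\ge6$ and $x\le q-6$. Hence
$$qv_0-pu_0=(q+1)y+(p+1)x+2p-2q>0,$$
and in particular $v_0>0$.

If $N\le4s$, choose $u,v\in\{0,1\}$ with the required parities. The right side of the last inequality in (4.2) is then less than $N+s\le5s$.

If $N>4s$, then $m\ge4q$ by (3.5), so $u_0\ge q$. Take $u=u_0$. Let $v$ be the least integer with the parity of $v_0$ such that $qv\ge pu$. Then $p\le v\le v_0$ and $qv-pu<2q$, and the minimum in (4.2) equals $pu$. The right side becomes
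$$(m-u)+(n-v)+(qv-pu).$$
Here $m-u=2q+x+2\le3q-4$. Also,
$$q(n-v)\le p(m-u)+x+y<(3p+1)q,$$
so $n-v\le3p$. The right side is therefore less than $3q+3p+2q<5s$. $\square$

### 4.2. The case $m\le2q+x+1$

For a candidate $(i,j)$, write $P'=p-i$ and $Q'=q-j$. In a graph of this type, these numbers bound the degrees of the low rows and the low columns.

**Lemma 4.3.** *An affordable candidate satisfies*
$$j\ge2,\qquad m<3q,\qquad n\le3p,\qquad i\le2j-2,\qquad j\le2i,\qquad P',Q'\ge2g-1.$$

*Proof.* We have $j\ge2$ because $F_X(i,1)\le m-x-2q-2<0$. By (4.1), $m\le3q-K$. Hence $nq=mp+x+y<(3p+1)q$, and so $n\le3p$.

From $F_X\ge0$ we get
$$g(q+i)\le m(j-1)+(m-x)\le(3j-1)q+1.$$
Since $gi>1$, this forces $g<3j-1$, that is, $i\le2j-2$. From $F_Y\ge0$ we get $gp<ni+y\le(3i+1)p$, so $j\le2i$.

Finally, (4.1) gives $p\ge K+1$ and $q\ge K+2$. Therefore
$$P'-(2g-1)\ge(i-1)(i-2)+j(j-2)\ge0,$$
$$Q'-(2g-1)\ge(i-1)^2+(j-1)(j-2)\ge0.\qquad\square$$

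The next lemma limits the number of middle vertices. We use the notation of Lemma 2.2.

**Lemma 4.4.** *Consider an admissible graph with $e$ edges and type $(i,j)$. If $f=e-P'k-Q'\ell$ is positive, then*
$$|U|\le Q'-g+1,\qquad |V|\le P'-g.$$

*Proof.* Write $u=|U|$ and $v=|V|$. By Lemma 2.2, there is a subgraph $H$ on $U\cup V$ with exactly $f$ edges. Summing (2.1) over these edges gives
$$gf\le\sum_{z\in U\cup V}\delta(z)d_H(z).$$

On $U$ we have $d_H\le p+j-\delta$. Hence $(\delta-1)(d_H-p)\le(\delta-1)(j-\delta)\le(j-1)^2/4$, that is,
$$\delta\, d_H\le p\delta+d_H-p+(j-1)^2/4.$$
The same holds on $V$ with $q,i$ in place of $p,j$. Thus
$$gf\le p\,\delta(U)+q\,\delta(V)+2f-pu-qv+\rho,\tag{4.4}$$
where $\rho=u(j-1)^2/4+v(i-1)^2/4$.

By Lemmas 2.2, 4.1 and 4.3, we have $u\le m-k<2q$ and $v\le n-\ell<2p$. Since $j-1\le2i$ and $i-1\le2(j-1)$,
$$\rho\le i(j-1)q+(i-1)(j-1)p.\tag{4.5}$$

Lemma 2.2, (3.4) and the definition of $f$ give
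$$\begin{aligned}p\,\delta(U)+q\,\delta(V)&\le p(mj-x-gk)+q(ni+y-g\ell)\\&=gf+B-jx+iy-g(ik+j\ell).\end{aligned}$$
Substitute this into (4.4), and use $k\ge q+i$ and $\ell\ge p+j$. We obtain
$$pu+qv-2f\le B-jx+iy-g(iq+jp+K)+\rho.\tag{4.6}$$
The same bounds on $k$ and $\ell$, together with $e\le(2q+x+1)p+x$, give
$$f\le px+x+p+(j-i)(p-q)+K.\tag{4.7}$$
In particular $f\le pq$, because $px\le pq-sK$, $\;x+K+p<s$ and $|j-i|\le K-1$.

Now add (4.6) and (4.7). Use $B+px=qy$ and $y\le p$, and drop the negative term $-(j-1)x-(g-1)K$. With (4.5), this yields
$$\begin{aligned}pu+qv-f&<pq+(i+1)p+(j-i)(p-q)-g(iq+jp)+\rho\\&\le pq-(j^2+i-2)p-(i^2+j)q.\end{aligned}\tag{4.8}$$
Since $f\le uv$, it follows that
$$(q-u)(p-v)>(j^2+i-2)p+(i^2+j)q.$$

If both factors on the left were negative, then $pu+qv-f>pq$, contrary to (4.8). So both are positive. As $p-v\le p$ and $q-u\le q$, we get $q-u>j^2+i-2$ and $p-v>i^2+j$. Hence
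$$Q'-u\ge j^2-j+i-1\ge g-1,\qquad P'-v\ge i^2-i+j+1\ge g.\qquad\square$$

For a candidate $(i,j)$, divide with remainder:
$$mj-x=gk^*+\sigma,\qquad ni+y=g\ell^*+\tau,\qquad 0\le\sigma,\tau<g.$$
Put
$$\omega=\max\left(\left\lfloor\frac{\tau}{g-\sigma}\right\rfloor,\left\lfloor\frac{\sigma}{g-\tau}\right\rfloor\right)\le\max(\sigma,\tau).$$
Call the candidate *good* if it is affordable and
$$e\le P'k^*+Q'\ell^*+\omega.\tag{4.9}$$

**Lemma 4.5.** *The type of an admissible graph with $e$ edges is good.*

*Proof.* The type is affordable by Lemma 4.1. Let $\alpha=k^*-k$ and $\beta=\ell^*-\ell$. By Lemma 2.2, these are nonnegative, and
$$\delta(U)\le g\alpha+\sigma,\qquad\delta(V)\le g\beta+\tau.$$
With $f$ as in Lemma 4.4, we must show that $f\le P'\alpha+Q'\beta+\omega$. We may assume that $f>0$. Take $H$, $u$ and $v$ as in the proof of that lemma.

*Case 1: $\alpha=\beta=0$.* Here $\delta(U)+\delta(V)<2g$. By (2.1), $H$ has no two disjoint edges, so its edges form a star. If the center is a row, it has $\delta\le\sigma$, and each leaf has $\delta\ge g-\sigma$. Thus $f\le\lfloor\tau/(g-\sigma)\rfloor$. If the center is a column, the argument is symmetric.

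*Case 2: exactly one of $\alpha,\beta$ is zero.* Each edge $zw$ of $H$ satisfies $\delta(z)\delta(w)\ge g-1$. Hence $(g-1)f\le\delta(U)\delta(V)$. If $\alpha=0$, then $\delta(U)\le g-1$, and Lemma 4.3 gives
$$f\le\delta(V)\le(2g-1)\beta\le Q'\beta.$$
If $\beta=0$, we get $f\le P'\alpha$ in the same way.

*Case 3: $\alpha,\beta\ge1$.* If the edges of $H$ form a star, then $f\le\max(u,v)\le P'+Q'$ by Lemma 4.4.

Otherwise $H$ has two disjoint edges. Their four endpoints have total $\delta$ at least $2g$, and each other middle vertex has $\delta\ge1$. Therefore
$$u+v\le\delta(U)+\delta(V)-2(g-2)\le g(\alpha+\beta)+2.$$
By (2.1),
$$gf\le v\,\delta(U)+u\,\delta(V)\le g(\alpha v+\beta u)+(g-1)(u+v).$$
These two inequalities and Lemma 4.4 give
$$f<\alpha(v+g-1)+\beta(u+g-1)+2\le\alpha(P'-1)+\beta Q'+2.$$
Since $\alpha\ge1$ and $f$ is an integer, $f\le\alpha P'+\beta Q'$. $\square$

**Lemma 4.6.** *If a good candidate exists, then $e$ is attained.*

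*Proof.* The definition of a candidate gives $k^*\ge q+i$ and $\ell^*\ge p+j$. Lemmas 3.2 and 4.3, with (4.1) and $2K\ge g^2$, give
$$g(m-k^*)\ge mi+x>2q>g^2,\qquad g(n-\ell^*)\ge nj-y>3p>g^2.$$
Thus $(p+j,q+i,h,k^*,\ell^*,u,v)$ is a scheme whenever $0\le h,u,v\le g$.

If $\omega=\lfloor\tau/(g-\sigma)\rfloor$, take $(h,u,v)=(\sigma,1,\omega)$. Otherwise take $(h,u,v)=(g-\tau,\omega,1)$. In both cases $hu\le\sigma$ and $(g-h)v\le\tau$, so the first two terms of (1.1) are at least $e$. Since $P',Q'\ge g>\omega$, we have $\mu=\omega$. The third term is then at least $e$ by (4.9). $\square$

For the algorithm, we need to know which candidate to test. Call $(i,j)$ *balanced* if $j-i\in\{0,1\}$. The balanced pairs form a chain in the coordinatewise order.

**Lemma 4.7.** *If $(i,j)$ is a good candidate, then the least balanced candidate $(i_0,j_0)$ exists, satisfies $(i_0,j_0)\le(i,j)$, and is good.*

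*Proof.* We first find a balanced candidate that is at most $(i,j)$. We may assume that $(i,j)$ is not balanced.

Suppose that $i>j$. Then $F_X(j,j)\ge F_X(i,j)\ge0$. Since $y>K>2j^2$,
$$qF_Y(j,j)-pF_X(j,j)=j(x+y)+px+2j^2p+q(y-2j^2)>0.$$
So $(j,j)$ is a candidate.

Suppose that $j\ge i+2$. Then $F_Y(i,i+1)\ge F_Y(i,j)\ge0$, and $F_Y(i,j)\ge0$ also gives $ni>(2i+1)p$. Using $mp=nq-x-y$ and $i,y\le p$, we get $mi>(2i+1)q-x-i$. Since $m\ge2q>2(x+K)$,
$$F_X(i,i+1)>m-2x-2i(i+1)>0.$$
So $(i,i+1)$ is a candidate.

It follows that $(i_0,j_0)$ exists, is at most $(i,j)$, and is affordable. It remains to verify (4.9) for it when it differs from $(i,j)$.

Let $S(i,j)=Nij+(j-i)(x+y)$. By (3.4), every candidate satisfies
$$g(P'k^*+Q'\ell^*-e)=B-S(i,j)-P'\sigma-Q'\tau.\tag{4.10}$$
For our good candidate, (4.9) and Lemma 4.3 now give
$$B-S(i,j)\ge P'\sigma+Q'\tau-g\omega\ge0.$$

Let $g_0=i_0+j_0$, and recall that $N>2s$. Starting at any pair above or equal to $(i_0,j_0)$, a unit increase of the second coordinate raises $S$ by more than $2i_0s$. A unit increase of the first raises $S$ by more than $(2j_0-1)s$. Both amounts are at least $(g_0-1)s$. Hence $B-S(i_0,j_0)>(g_0-1)s$, and the right side of (4.10) is positive at $(i_0,j_0)$. $\square$

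### 4.3. Completion of the proofs

*Proof of Theorem 1.1.* Attained integers are feasible by Lemma 2.1. Conversely, a feasible noncritical integer is attained by Lemma 3.1. A feasible critical integer is attained by Lemma 4.2, or by Lemmas 4.5 and 4.6. This proves the formula.

To compute the maximum, use binary search on $e$. Lemma 3.1 decides every noncritical $e$. For a critical $e$ there are two cases.

If $m\ge2q+x+2$, we must decide (4.2). In the region $u<q$, $v<p$, the minimum equals $uv$. The inequality is then affine in each variable, so it suffices to test the smallest and largest permitted values of $u$ and $v$. If $u\ge q$ or $v\ge p$, the minimum equals $\min(pu,qv)$. In terms of $k$ and $\ell$, each of these two regions gives a system of linear inequalities in two integer variables. By Lenstra's theorem [Len], integer linear feasibility with a fixed number of variables is decidable in time polynomial in the binary length of the input.

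If $m\le2q+x+1$, then by Lemmas 4.5–4.7, $e$ is feasible exactly when the least balanced candidate exists and is good. On each of the lines $j=i$ and $j=i+1$, the functions $F_X$ and $F_Y$ are concave quadratics in $i$. The candidates on each line thus form an interval, whose endpoints are found with integer square roots. Testing whether a candidate is good takes a bounded number of arithmetic operations. $\square$

*Proof of Theorem 1.2, part 3.* Here $N\ge3s$. We show that $e=\lfloor M/s\rfloor-5$ is attained. By Lemma 3.1, we may assume that $e$ is critical. Then (3.3) gives $B\ge5s$, and (3.5) gives $m\ge3q\ge2q+x+2$. Lemma 4.2 and the Claim in its proof now apply. $\square$

### 4.4. Two examples

**Example 4.8.** Let $(m,n,a)=(24,18,30)$, so that $s=12$. Theorem 1.2(1) gives $309\le\gamma\le312$.

Take the disjoint union of $K_{8,4}$, $K_{7,5}$ and a $6$-regular bipartite graph with nine vertices in each part. This graph is admissible and has $121$ edges. The integer $122$ is critical, with $(p,q,x,y)=(5,7,2,4)$ and $B=18<2s$. It is not feasible, by Lemma 4.1. Hence $\gamma(T_{30},24,18)=311$, strictly between the two bounds.

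**Example 4.9.** For an integer $t\ge2$, let $m=a=36t^2+12t$ and $n=36t^2+4t$. The integer $e=18t^2m+2t^2$ is critical, with
$$p=18t^2,\qquad q=18t^2+4t,\qquad x=2t^2,\qquad y=14t^2.$$
Since $m\le2q+x+1$, Section 4.2 applies. We have
$$F_X(i,i)=-2(t-i)^2,\qquad F_Y(i,i+1)=4t(i-t)-(2i+1)(i+1),\qquad F_Y(t,t)=16t^2.$$
So the least balanced candidate is $(t,t)$. It is affordable, and $P'k^*+Q'\ell^*-e=4tp+20t^2>0$. Thus $e$ is feasible.

By Lemmas 4.5 and 4.7, every admissible graph with at least $e$ edges has gap at least $2t$. Compare a low row with a row of maximum degree. It follows that every minimum $a$-dominating set has two rows whose counts differ by at least $2t\sim\sqrt n/3$.

## 5. Approximating Young domination

Both algorithms search through a small family of possible row and column counts. We write $|\vec r|$ for the sum of the entries of $\vec r$.

**Lemma 5.1.** *In time $N^{O(1/\varepsilon)}$ one can list nonincreasing vectors in $\{0,\dots,n\}^m$ with the following property. For every nonincreasing $\vec r\,^*\in\{0,\dots,n\}^m$, some listed vector $\vec r$ satisfies $\vec r\ge\vec r\,^*$ and $|\vec r|\le(1+\varepsilon)|\vec r\,^*|$.*

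*Proof.* Let $\eta=\varepsilon/3$, $z_0=0$ and $z_{t+1}=\lfloor(1+\eta)(z_t+1)\rfloor$. Rounding a nonnegative integer up to the nearest $z_t$ multiplies it by at most $1+\eta$. Only $O(\eta^{-1}\log N)$ terms of the sequence are at most $N$.

View $\vec r\,^*$ as the row lengths of a Young diagram. Round the row lengths up, capping them at $n$. Then round the column lengths of the new diagram up, capping them at $m$. The area grows by a factor of at most $(1+\eta)^2\le1+\varepsilon$.

The second rounding keeps equal columns equal, so it creates no new row length. Thus all nonzero row and column lengths lie in a fixed set of size $O(\eta^{-1}\log N)$. A Young diagram is determined by its set of nonzero row lengths and its set of nonzero column lengths. So there are $N^{O(1/\varepsilon)}$ possible outcomes, and we list them all. $\square$

Make the corresponding list for columns. Let $A$ be an optimal set for the given latency. Permute the lines so that its row and column counts are nonincreasing. Then some listed pair $(\vec r,\vec c)$ satisfies
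$$r_i\ge\mathrm{row}_i(A),\qquad c_j\ge\mathrm{col}_j(A),\qquad |\vec r|,|\vec c|\le(1+\varepsilon)|A|.\tag{5.1}$$

*Proof of Theorem 1.3.* For each listed pair, compute a smallest set $D$ with the following properties:

- $D$ contains every cell whose row $i$ and column $j$ satisfy $(r_i,c_j)\in\mathcal Z$;
- $\mathrm{row}_i(D)\ge r_i$ and $\mathrm{col}_j(D)\ge c_j$ for all $i$ and $j$.

The complement of $D$ is a largest subgraph of a given bipartite graph subject to upper bounds on degrees. One maximum flow computation finds it. Each such $D$ is $\mathcal Z$-dominating, and we return the smallest.

For the pair in (5.1), the set $A$ has the first property, because $\mathcal Z$ is downward closed. It acquires the second after at most $(|\vec r|-|A|)+(|\vec c|-|A|)$ cells are added. So the output has size at most $(1+2\varepsilon)|A|$. Replace $\varepsilon$ by $\varepsilon/2$. $\square$

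*Proof of Theorem 1.4.* The dynamics stops within $mn$ steps, so we may assume that $L\le mn$. For each listed pair, let $D$ consist of the last $r_i$ cells of each row $i$ and the last $c_j$ cells of each column $j$. Run $L$ steps from each such set, and return the smallest one that fills the board.

For the pair in (5.1), $|D|\le(2+2\varepsilon)|A|$. After rescaling $\varepsilon$, it suffices to show that this $D$ fills the board.

Consider the enhanced dynamics of [GSS, GPS]. Set $W_0=\emptyset$. Obtain $W_{t+1}$ from $W_t$ by adding every cell whose row $i$ and column $j$ satisfy
$$(\mathrm{row}_i(W_t)+r_i,\ \mathrm{col}_j(W_t)+c_j)\notin\mathcal Z.$$
Two facts follow by induction, as in [GKMR, Lemmas 2.4 and 2.5]. First, each $W_t$ is a Young diagram, since the two displayed counts are nonincreasing in $i$ and $j$. Second, $\mathcal T^t(A)\subseteq A\cup W_t$, since by (5.1) the displayed counts bound those of $A\cup W_t$.

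We claim that $W_t\subseteq\mathcal T^t(D)$. Assume this for $t$, and take a cell $z\in W_{t+1}\setminus\mathcal T^t(D)$ in row $i$ and column $j$. It lies in neither $W_t$ nor $D$. It therefore separates the cells of $W_t$ in row $i$ from the last $r_i$ cells of that row. So row $i$ has at least $\mathrm{row}_i(W_t)+r_i$ cells of $\mathcal T^t(D)$. The same argument applies to column $j$. Hence $z\in\mathcal T^{t+1}(D)$, which proves the claim.

The cells outside $W_L$ all belong to $A$. In row $i$ they form a final segment of length at most $r_i$, so they belong to $D$. Thus $\mathcal T^L(D)$ is the whole board.

For the last assertion, let $L\ge2$ and $\mathcal Z\subseteq R_{a,b}$. A block with $b$ rows and $a$ columns fills the board in two steps. So only sets of size at most $ab$ matter.

By induction on time, the occupied cells of an initially empty row are exactly its cells in full columns. Indeed, such a row then has the least count of all rows. When one of its cells becomes occupied, so does the rest of that column. Consequently, initially empty rows never contribute to a column that is not full. The time needed to fill the board does not depend on their number, provided there is at least one.

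The same holds for columns. We may therefore replace $m$ and $n$ by $\min(m,ab+1)$ and $\min(n,ab+1)$, run the algorithm, and return the smaller of its output and the block. $\square$

## 6. Open problems and possible further directions

1. Theorem 1.1 settles the complexity of computing $\gamma$ for triangles. For arbitrary zero-sets, this question from [GKMR] remains open. By Theorem 1.3, the problem with latency $1$ is not APX-hard unless P = NP.
2. Can the ratio $2+\varepsilon$ in Theorem 1.4 be lowered to $1+\varepsilon$ for $L\ge2$?
3. Does a bounded number of row and column classes suffice for the weighted triangles $\{(x,y):\alpha x+\beta y<a\}$?
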